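# THE SIZE OF MONOMIAL RESOLUTIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a field $\Bbbk$, and let $M$ be a non-zero proper monomial ideal in $S=\Bbbk[x_1,\dots,x_n]$. We ask how large the minimal free resolution of $M$ can be. General constructions of resolutions are known [BPS, BS, EMO], and so are bounds in terms of the number $r$ of minimal generators. If $S/M$ has projective dimension $p$, then Taylor's resolution shows that the Betti numbers are $O(r^p)$. Bayer, Peeva and Sturmfels [BPS] deduced the bound $O(r^{\lfloor n/2\rfloor})$, for $n\ge2$, from the Upper Bound Theorem for polytopes. Their extremal problem was studied further in [AFT, HM].

A monomial ideal has a second canonical description, as an irredundant intersection of $s$ irreducible monomial ideals. Neither description alone allows an exponent that is sublinear in $n$ or in $p$.

**Example 1.1.** Let $P_j=\langle x_j,y_j\rangle^m$ for $j=1,\dots,k$. The sum $P_1+\dots+P_k$ has $k(m+1)$ generators, and the product $P_1\cdots P_k$ has $km$ irreducible components. In both cases the total Betti number has order $m^k$. But the sum has $m^k$ components, and the product has $(m+1)^k$ generators. ∎

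**Two-sided Upper Bound Problem.** *How large can the minimal free resolution of a monomial ideal be in terms of $N=r+s$?*

We show that the exponent drops to essentially its square root. Write $\beta(M)=\sum_{i,b}\beta_{i,b}(M)$ for the total Betti number. Let $B(M)$ be the set of *Betti degrees*, that is, of all $b\in\mathbf N^n$ with $\beta_{i,b}(M)\ne0$ for some $i$. Logarithms are natural.

**Theorem 1.2.** *Let $M$ be a monomial ideal, in any number of variables, with $r$ minimal generators and $s$ irreducible components. Put $N=r+s$ and $p=\operatorname{pd}S/M$. Then*
$$|B(M)|\le(2p)^{29p}\,N^{29\sqrt p}\qquad\text{and}\qquad \beta(M)\le(2p)^{32p}\,N^{37\sqrt{p\log 3p}}.$$

The constants have not been optimized. In terms of the number of variables the result is more precise.

**Theorem 1.3.** *For every monomial ideal in $n$ variables,*
$$|B(M)|\le(2^{n+1}N)^{\sqrt n}\qquad\text{and}\qquad\beta(M)\le2^n(2^{n+1}N)^{\sqrt n}.$$

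For artinian $M$, the numbers $r$ and $s$ are the first and the last Betti number of $S/M$. So the two ends of the resolution control its middle with exponent $\sqrt n$. The square roots cannot be improved.

**Theorem 1.4.** *For every $k\ge1$ there are monomial ideals with $n=2k^2$, with $p=k(k+1)$ and with $N$ arbitrarily large, such that $|B(M)|\ge(N/2k^k)^k$.*

Thus the best exponent of $N$ has order $\sqrt p$ for the number of Betti degrees. For the total Betti number in $n$ variables it lies between $\lfloor\sqrt{n/2}\rfloor$ and $\sqrt n$. For the total Betti number at fixed $p$, our bounds differ by a factor of order $\sqrt{\log p}$ in the exponent, and we have not closed this gap.

**Theorem 1.5.** *There is a constant $C$ such that $\beta(M)\le CN$ for all monomial ideals in at most four variables. No such constant exists for six variables.*

The case of five variables is left open.

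These results separate monomial ideals from polytopes, whose face numbers govern the bounds of [BPS]. The two-sided problem for polytopes asks for the number of faces in terms of the numbers of vertices and facets [ABS, Er]. In dimension four it is the fatness problem [Zi]. There the exponent is linear in the dimension: the join of $k$ polygons with $m$ vertices each has dimension $3k-1$, has $km$ vertices and $km$ facets, and has more than $m^k$ faces. Our proofs do not pass through generic deformations, since these can increase $s$ enormously (Remark 6.2).

The basic tools come from decision trees. Their connection with homology is due to Kahn, Saks and Sturtevant [KSS]; see also [Fo]. Lemma 2.3 is the classical argument of Blum–Impagliazzo, Hartmanis–Hemachandra and Tardos that bounds decision tree depth by the product of the two certificate complexities (see [BW]). Lemma 2.4 is a weighted form of it. The closest earlier result we know is the theorem of Ehrenfeucht and Haussler [EH, JRSW] on Boolean functions with a short DNF and a short CNF. It yields the bound $\exp O(\log n\,\log^2N)$ for a single multigraded Betti number. Speyer has discussed bounds of this kind for Euler characteristics on MathOverflow. For fixed $p$ they are weaker than Taylor's bound.

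Section 2 contains the lemmas on simplicial complexes, and Section 3 proves Theorem 1.3. Theorem 1.2 occupies the next two sections: in Section 4 we bound the Betti numbers in one degree, and in Section 5 we count the degrees. The examples are in Section 6, and Section 7 treats four variables.

## 2. Koszul complexes

We identify a minimal generator of $M$ with its exponent vector $g\in\mathbf N^n$ and call it a *generator*. We identify an irreducible component $\langle x_i^{c_i}:c_i<\infty\rangle$ with the vector $c\in\{1,2,\dots,\infty\}^n$ and call it a *component*. Write $u\prec c$ if $u_i<c_i$ for all $i$. Then
$$x^u\in M\iff g\le u\text{ for some generator }g,\qquad x^u\notin M\iff u\prec c\text{ for some component }c.$$
An associated prime has height at most the projective dimension. Hence each component has at most $p$ finite entries. The unit ideal, which occurs in Section 5, has the generator $0$ and no components. Subsets of $\{1,\dots,n\}$ are identified with $0/1$-vectors. The *join* $u\vee v$ is the coordinatewise maximum.

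A simplicial complex $K$ is always given with a finite ground set $V$, whose elements need not be faces. Let $h(K)=\sum_j\dim\tilde H_j(K;\Bbbk)$. Thus $h(\{\emptyset\})=1$, and the complex with no faces has $h=0$. We call $K$ *essential* if $h(K)>0$. A cone is not essential.

The *Koszul complex* of $M$ in degree $b$ has ground set $\operatorname{supp}b$ and is defined by
$$K^b(M)=\{F\subseteq\operatorname{supp}b:\ x^{b-F}\in M\}.$$
Hochster's formula [MS, Theorem 1.34] states that
$$\beta_{i,b}(M)=\dim\tilde H_{i-1}(K^b(M);\Bbbk).\tag{2.1}$$
So $b$ is a Betti degree exactly when $K^b(M)$ is essential.

**Lemma 2.1.** *Every facet of $K^b(M)$ has the form $F_g=\{i:g_i<b_i\}$ for a generator $g\le b$. Every minimal non-face has the form $T_c=\{i:c_i=b_i\}$ for a component $c\ge b$.*

*Proof:* A set $F$ is a face if and only if $F\subseteq F_g$ for some generator $g\le b$. This gives the first claim. If $T$ is a minimal non-face, then $b-T\prec c$ for some component $c$. Thus $c_i>b_i$ for $i\notin T$, and $c_i\ge b_i$ for $i\in T$. If $c_i>b_i$ for some $i\in T$, then $T\setminus i$ would be a non-face. ∎

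For disjoint sets $Y,W\subseteq V$ we define the *minor*
$$K[Y,W]=\{F\subseteq W:\ F\cup Y\in K\},$$
with ground set $W$. A minor of a minor is a minor. We use the following two facts throughout.

- Every facet of $K[Y,W]$ is $F\cap W$ for a facet $F\supseteq Y$ of $K$.
- Every minimal non-face $T'$ of $K[Y,W]$ is $T\cap W$ for a minimal non-face $T$ of $K$. Indeed, any minimal non-face $T\subseteq T'\cup Y$ will do.

**Lemma 2.2.** *Let $K$ be a complex on $V$, and let $E\subseteq V$.*

(a) *For every $j$,*
$$\dim\tilde H_j(K)\le\sum_{Y\subseteq V\setminus E}\dim\tilde H_{j-|Y|}(K[Y,E]).$$
*In particular, an essential complex has an essential minor on every subset of $V$.*

(b) *Let $Y\subseteq V\setminus E$ be inclusion-maximal such that $K[Y,E]$ is essential. Then $K[Y,W]$ is essential whenever $E\subseteq W\subseteq V\setminus Y$.*

*Proof:* Filter the augmented chain complex of $K$ by the number $|F\setminus E|$. The $d$th quotient is the direct sum of the chain complexes of the $K[Y,E]$ with $|Y|=d$, shifted by $d$. This proves (a).

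Apply the same filtration to $K[Y,W]$. Its bottom term is the chain complex of $K[Y,E]$. All other quotients are exact by the maximality of $Y$. So $K[Y,W]$ and $K[Y,E]$ have the same homology. ∎

**Lemma 2.3.** *Let $K$ be essential, let $U\subseteq V$, and let $k\ge1$. Suppose that every minimal non-face has at most $k$ elements in $U$. Then there are $k$ facets, not necessarily distinct, whose intersection is disjoint from $U$.*

*Proof:* After passing to an essential minor on $U$ we may assume $U=V$. We show by induction on $k\ge0$ that the complements of some $k$ facets cover $V$.

For $k=0$ the complex is the full simplex on $V$, which is essential only if $V=\emptyset$. For $k>0$ choose a facet $F$ and an essential minor on $F$. Every non-face of $K$ has an element outside $F$. So the minimal non-faces of the minor have at most $k-1$ elements. By induction, $F$ is covered by the complements of $k-1$ facets. ∎

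With $U=V$, this says that every Betti degree is the join of at most $k$ generators, where $k$ is the largest height of an associated prime. For a function $w$ on $V$ we write $w(I)=\sum_{i\in I}w_i$.

**Lemma 2.4.** *Let $K$ be essential, let $w:V\to\mathbf R_{\ge0}$, and let $L\ge0$. Suppose that $w(I)\le L$ whenever $I$ is a minimal non-face or the complement of a facet. Then $\sum_iw_i^2\le L^2$.*

*Proof:* We prove the following by induction on $|V|$. Let $u,v:V\to\mathbf R_{\ge0}$ and $L_1,L_2\ge0$. If $u(V\setminus F)\le L_1$ for all facets $F$, and $v(T)\le L_2$ for all minimal non-faces $T$, then $\sum u_iv_i\le L_1L_2$.

This is clear for $V=\emptyset$. Otherwise $K$ is not the full simplex. Choose a facet $F$, and let $j\in V\setminus F$ minimize $v_j=:\varepsilon$. Define $v'$ by subtracting $\varepsilon$ from $v$ on $V\setminus F$. Every minimal non-face $T$ meets $V\setminus F$, so $0\le v'(T)\le L_2-\varepsilon$. Since $v'_j=0$, induction applied to an essential minor on $V\setminus j$ gives $\sum u_iv_i'\le L_1(L_2-\varepsilon)$. Therefore
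$$\sum u_iv_i=\sum u_iv_i'+\varepsilon\,u(V\setminus F)\le L_1L_2.\qquad∎$$

## 3. A fixed number of variables

In this section and in Section 7 it is convenient to replace $M$ by
$$M'=x_1x_2\cdots x_n\cdot M.\tag{3.1}$$
This translates the generators and the Betti degrees, so that every Betti degree has full support. Each component of $M'$ is either a translate of a component of $M$ or one of the $n$ ideals $\langle x_i\rangle$.

We apply Lemma 2.4 with $w_i$ equal to the information carried by the $i$th coordinate of a random Betti degree.

*Proof of Theorem 1.3:* Choose $b\in B(M')$ uniformly at random. Let $\pi_i(b)$ be the conditional probability of the value $b_i$, given the values $b_1,\dots,b_{i-1}$. Put $w_i(b)=-\log\pi_i(b)$. For every $b$,
$$w_1(b)+\dots+w_n(b)=\log|B(M)|.\tag{3.2}$$

Fix $I\subseteq\{1,\dots,n\}$ and $a\in\mathbf N^I$. Then
$$\mathbf E\bigl[\mathbf 1(b|_I=a)\,e^{w(I)}\bigr]=\sum_{b\in B(M'),\ b|_I=a}\ \prod_{i\notin I}\pi_i(b)\le1.$$
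The inequality follows by summing successively over $b_n,b_{n-1},\dots,b_1$. Hence the event that $b|_I=a$ and $w(I)>L$ has probability at most $e^{-L}$.

Suppose that $I$ is a minimal non-face of $K^b(M')$ or the complement of a facet. By Lemma 2.1, $b$ agrees on $I$ with a component or a generator. So the pair $(I,b|_I)$ belongs to a list that does not depend on $b$ and has at most $2^nN+n<2^{n+1}N$ members.

Take $L=\log(2^{n+1}N)$. By the union bound there is a $b$ for which $w(I)\le L$ holds for all such $I$. Now (3.2), the Cauchy–Schwarz inequality and Lemma 2.4 give
$$\log|B(M)|\le\Bigl(n\sum_iw_i(b)^2\Bigr)^{1/2}\le\sqrt n\,L.$$
The bound on $\beta(M)$ follows because $h(K^b(M))\le2^n$. ∎

## 4. Sampling

When only $p$ is fixed, the Koszul complexes can have arbitrarily many vertices, and a single multigraded Betti number can be large. We control them by random sampling, in the manner of $\varepsilon$-nets [HW].

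Call a complex *$(N,p)$-bounded* if it has at most $N$ facets and at most $N$ minimal non-faces, and each minimal non-face has at most $p$ elements. By Lemma 2.1, all Koszul complexes of $M$ and all their minors are $(N,p)$-bounded. In this section $k$ is a positive integer with $k^2\le2p$, so that $k\le p$. We put
$$Q=2pN^{1/k}\qquad\text{and}\qquad k_\ell=\lceil k/\ell\rceil\quad(1\le\ell\le k).\tag{4.1}$$

**Lemma 4.1.** *Let $K$ be an $(N,p)$-bounded complex on $V$. There are sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_k$ such that, for $1\le\ell\le k$:*

(a) *every minimal non-face has at most $k_\ell$ elements in $V_\ell$;*

(b) *every intersection of $k_\ell$ facets that is disjoint from $V_\ell$ has at most $Q^2$ elements in $V_{\ell-1}$.*

*Proof:* Form $V_\ell$ by keeping each element of $V_{\ell-1}$ independently with probability $1/Q$. The probability that (a) fails for a given $\ell$ is at most
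$$N\,(p/Q^\ell)^{k_\ell+1}\le N\,(2N^{1/k})^{-\ell(k_\ell+1)}\le4^{-\ell},$$
because $\ell(k_\ell+1)\ge\max(k,2\ell)$. These probabilities sum to less than $1/3$.

Given $V_{\ell-1}$, a set with more than $Q^2$ elements in $V_{\ell-1}$ is disjoint from $V_\ell$ with probability at most $e^{-Q}$. We have
$$Q\ge2p\Bigl(1+\frac{\log N}k\Bigr)\ge2p+k\log N.$$
So (b) fails for some $\ell$ with probability at most $kN^ke^{-Q}\le ke^{-2p}<1/2$. ∎

**Corollary 4.2.** *An essential $(N,p)$-bounded complex has $k$ facets whose intersection has at most $Q^2$ elements.*

*Proof:* Apply Lemma 2.3 with $U=V_1$, and then Lemma 4.1(b). ∎

**Theorem 4.3.** *For every $b\in\mathbf N^n$,*
$$\sum_i\beta_{i,b}(M)\le(2p)^{3p}\,N^{8\sqrt{p\log3p}}.$$

*Proof:* Let $K=K^b(M)$, and choose $V_0,\dots,V_k$ as in Lemma 4.1. By (2.1), $\tilde H_j(K)=0$ for $j>p-2$. Apply Lemma 2.2(a) successively with $E=V_1,\dots,V_k$, discarding the zero terms at each step. This gives
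$$h(K)\le\sum_Y h(K[Y,V_k]),$$
where $Y$ runs over the subsets of $V\setminus V_k$ such that $|Y|<p$ and all the minors $K[Y\setminus V_\ell,V_\ell]$ are essential.

The minimal non-faces of $K[Y,V_k]$ have at most $k_k=1$ element. So this complex has a single facet, and each term of the sum is at most $1$. It remains to count the sets $Y$.

Fix $Y$ and $\ell$, and apply Lemma 2.3 to $K[Y\setminus V_\ell,V_\ell]$. We obtain $k_\ell$ facets of $K$ whose intersection $G_\ell$ contains $Y\setminus V_\ell$ and is disjoint from $V_\ell$. Hence
$$Y\subseteq\bigcup_{\ell=1}^k(G_\ell\cap V_{\ell-1}).$$
By Lemma 4.1(b), this union has at most $kQ^2$ elements. It therefore has at most $(kQ^2+1)^p\le Q^{3p}$ subsets of size less than $p$. The union is determined by a list of $\sum_\ell k_\ell\le k(2+\log k)$ facets. Thus
$$h(K)\le N^{k(2+\log k)}\,Q^{3p}=(2p)^{3p}\,N^{k(2+\log k)+3p/k}.$$

Put $\lambda=\log3p>1$ and $k=\lceil\sqrt{p/\lambda}\,\rceil$. This choice is allowed, since $\lceil\sqrt p\,\rceil^2\le2p$ for all $p\ge1$. We have $k\le\frac52\sqrt{p/\lambda}$ and $2+\log k\le2\lambda$. So the exponent of $N$ is at most $8\sqrt{p\lambda}$. ∎

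## 5. Counting Betti degrees

From now on $k=\lceil\sqrt p\,\rceil$, and $Q$ is given by (4.1). Since $N\ge2$ and $k^2\le2p$,
$$Q\ge4\qquad\text{and}\qquad N^k\le Q^{2p}.\tag{5.1}$$
Call a monomial ideal $J$ *admissible* if it has at most $N$ generators and at most $N$ components, and $\operatorname{pd}S/J\le p$.

The count has three steps. We first treat Betti degrees whose entries come from a short list, then Betti degrees of small support, and finally all Betti degrees.

**Lemma 5.1.** *Let $\varphi_1,\dots,\varphi_n:\mathbf N\to\mathbf N$ be non-decreasing, and put $\varphi(v)=(\varphi_1(v_1),\dots,\varphi_n(v_n))$. Let $J^\varphi$ be the ideal spanned by the monomials $x^v$ with $x^{\varphi(v)}\in J$. If $J$ is admissible, then so is $J^\varphi$. In particular, every colon ideal $M:x^u$ is admissible.*

*Proof:* Each set $\{v:\varphi(v)\ge g\}$ is empty or has the form $\{v:v\ge g'\}$. Each set $\{v:\varphi(v)\prec c\}$ is empty or has the form $\{v:v\prec c'\}$. So the numbers of generators and of components do not increase.

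Send an $\mathbf N^n$-graded module $X$ to $\bigoplus_vX_{\varphi(v)}$, where $x^u$ acts on the summand indexed by $v$ through $x^{\varphi(v+u)-\varphi(v)}$. This functor is exact. By the first sentence of the proof, it sends each $S(-a)$ to a free module or to zero. So it sends the minimal free resolution of $S/J$ to a free resolution of $S/J^\varphi$.

For the last claim take $\varphi(v)=v+u$. ∎

By a *power* we mean a monomial $x_i^a$ with $a\ge1$. For a vector $e$, let $A(e)$ be the set of powers $x_i^{e_i}$ with $0<e_i<\infty$.

**Lemma 5.2.** *Let $J$ be admissible, and let $A$ be a set of $m$ powers. At most $(4m+2)^p$ Betti degrees $e$ of $J$ satisfy $A(e)\subseteq A$.*

*Proof:* Let $D_i$ consist of $0$ and of the numbers $a$ and $a-1$ for all $x_i^a\in A$. Let $\varphi_i$ list $D_i$ in increasing order and then stay constant.

If $A(e)\subseteq A$, let $v$ be the smallest vector with $\varphi(v)=e$. Then $v$ has the same support as $e$ and has total degree at most $2m$. Moreover $\varphi(v-F)=e-F$ for all $F\subseteq\operatorname{supp}e$. Hence $K^v(J^\varphi)=K^e(J)$. It suffices to bound the sum of the Betti numbers of $J^\varphi$ in total degrees at most $2m$. We may assume that $J^\varphi$ is non-zero and proper.

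Extend the field so that it is infinite. By the Auslander–Buchsbaum formula, $S/J^\varphi$ has a regular sequence of $n-p$ linear forms. Factoring it out preserves the $\mathbf Z$-graded Betti numbers and leaves a quotient $R$ of a polynomial ring in $p$ variables. These Betti numbers are the dimensions of the homology of the Koszul complex $R\otimes\bigwedge\Bbbk^p$. In degrees at most $2m$, that complex has total dimension at most $2^p(2m+1)^p$. ∎

**Proposition 5.3.** *An admissible ideal $J$ has at most $Q^{25p}$ Betti degrees whose support has at most $2Q^2$ elements.*

*Proof:* Let $\mathcal B$ be the set of these degrees. We may assume that it is non-empty. Put $w=2Q^2$ and $t=Q^6$.

We define subsets $\mathcal B_z\subseteq\mathcal B$, indexed by sequences $z$ of powers, starting from $\mathcal B_\emptyset=\mathcal B$. Call a power *rare* for $z$ if it lies in $A(e)$ for fewer than $|\mathcal B_z|/t$ members $e$ of $\mathcal B_z$. For each $e\in\mathcal B_z$ proceed as follows. If $A(e)$ contains a rare power, choose one such power $y$ and put $e$ into $\mathcal B_{zy}$. Otherwise stop, and set $Z(e)=z$. By construction,
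$$|\mathcal B_{zy}|\le|\mathcal B_z|/t.\tag{5.2}$$
A power occurring in $z$ is not rare for $z$. So $Z(e)$ is a sequence of distinct elements of $A(e)$, and its length is at most $w$. By (5.2), its length is also at most $d=\lfloor\log_t|\mathcal B|\rfloor$.

If $\mathcal B_z$ is non-empty, then at most $wt=2Q^8$ powers are not rare for $z$. Lemma 5.2 gives
$$|\{e:Z(e)=z\}|\le(8Q^8+2)^p\le Q^{10p}.\tag{5.3}$$

Call $e$ *good* if, for every component $c$ of $J$, at most $k$ terms of $Z(e)$ lie in $A(c)$. Choose $e\in\mathcal B$ uniformly at random. By (5.2), the probability that $Z(e)$ has prescribed powers in $k+1$ prescribed positions is at most $t^{-(k+1)}$. Since $|A(c)|\le p$, the probability that $e$ is not good is at most
$$N\,(pw/t)^{k+1}\le N\,(2N^{1/k})^{-(k+1)}\le1/4.$$

Let $e$ be good, and let $U$ be the set of indices of the variables occurring in $Z(e)$. By Lemma 2.1, every minimal non-face of $K^e(J)$ has at most $k$ elements in $U$. By Lemma 2.3 there are $k$ generators whose join $a$ satisfies $a\le e$ and agrees with $e$ on $U$. Thus $Z(e)$ is a sequence of at most $d$ elements of $A(a)$, and $|A(a)|\le w$. The number of sequences $Z(e)$ with $e$ good is therefore at most
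$$N^k(w+1)^d\le Q^{2p}\,Q^{3d}\le Q^{2p}\,|\mathcal B|^{1/2}.$$
Together with (5.3) this gives $\frac34|\mathcal B|\le Q^{12p}|\mathcal B|^{1/2}$. Hence $|\mathcal B|\le2Q^{24p}\le Q^{25p}$. ∎

By Corollary 4.2, a Betti degree agrees with a join of $k$ generators in all but a few coordinates. Simply dividing by that join may destroy the homology. A second list of $k$ generators repairs this.

**Proposition 5.4.** *For $a,a'\in\mathbf N^n$ define $u=u(a,a')\in\mathbf N^n$ by $u_i=a_i-1$ if $a'_i<a_i$, and $u_i=a_i$ otherwise. Every Betti degree $b$ of $M$ can be written as*
$$b=a\vee(u+e),$$
*where $a$ and $a'$ are joins of $k$ generators each, $u=u(a,a')$, and $e$ is a Betti degree of $M:x^u$ whose support has at most $2Q^2$ elements.*

*Proof:* Let $K=K^b(M)$ and $V=\operatorname{supp}b$. By Corollary 4.2 and Lemma 2.1 there is a join $a\le b$ of $k$ generators such that
$$E=\{i:a_i<b_i\}$$
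has at most $Q^2$ elements. Choose $Y\subseteq V\setminus E$ inclusion-maximal such that $K[Y,E]$ is essential. Such a set exists by Lemma 2.2(a).

By Lemma 2.2(b), the minor $K[Y,V\setminus Y]$ is essential. Apply Corollary 4.2 to it, and lift the resulting facets to facets of $K$ containing $Y$. We obtain a join $a'\le b$ of $k$ generators with
$$\{i:a'_i<b_i\}=Y\cup E',\qquad E'\subseteq V\setminus Y,\qquad|E'|\le Q^2.$$

Put $u=u(a,a')$ and $W=E\cup E'$. For $i\in E$ we have $u_i\le a_i<b_i$. For $i\notin E$ we have $a_i=b_i$, so $u_i=b_i-1$ if $i\in Y\cup E'$, and $u_i=b_i$ otherwise. It follows that
$$e=b-Y-u$$
is non-negative and has support exactly $W$. Therefore
$$K^e(M:x^u)=\{F\subseteq W:\ x^{b-Y-F}\in M\}=K[Y,W].$$
This complex is essential, again by Lemma 2.2(b). So $e$ is a Betti degree of $M:x^u$.

Finally, $u+e=b-Y$ agrees with $b$ outside $Y$, and $a$ agrees with $b$ on $Y$. Both vectors are at most $b$, so their join is $b$. ∎

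*Proof of Theorem 1.2:* There are at most $N^{2k}\le Q^{4p}$ pairs $(a,a')$ in Proposition 5.4. For each pair, Lemma 5.1 and Proposition 5.3 leave at most $Q^{25p}$ choices of $e$. Hence
$$|B(M)|\le Q^{29p}\le(2p)^{29p}N^{29\sqrt p}.$$
Multiplying by the bound of Theorem 4.3 gives the bound on $\beta(M)$. ∎

**Corollary 5.5.** *Write the $\mathbf N^n$-graded Hilbert series of $S/M$ with denominator $(1-x_1)\cdots(1-x_n)$. Its numerator has at most $1+(2p)^{29p}N^{29\sqrt p}$ terms.*

*Proof:* The numerator is $1-\sum_{i,b}(-1)^i\beta_{i,b}(M)x^b$. ∎

## 6. Lower bounds

We combine the two halves of Example 1.1. The construction is the monomial counterpart of the AND–OR formulas that serve as extremal examples for decision trees [BW, JRSW].

**Construction 6.1.** The ideal $\langle x,y\rangle^m$ has $m+1$ generators, $m$ components and $2m+1$ Betti degrees. Take $k^2$ copies $P_{ij}$ of it in disjoint pairs of variables, and put
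$$M=\sum_{i=1}^k\ \prod_{j=1}^kP_{ij}.$$

*Proof of Theorem 1.4:* Let $I$ and $J$ be monomial ideals in disjoint sets of variables. Then $IJ=I\cap J$, and its minimal resolution is the tensor product of those of $I$ and $J$. The minimal resolution of $S/(I+J)$ is the tensor product of those of $S/I$ and $S/J$. The components of $I+J$ are the sums of a component of $I$ and a component of $J$.

Thus each product $\prod_jP_{ij}$ has $(m+1)^k$ generators, $km$ components and $(2m+1)^k$ Betti degrees. Its quotient ring has projective dimension $k+1$. For $M$ we obtain
$$r=k(m+1)^k,\qquad s=(km)^k,\qquad p=k(k+1),\qquad|B(M)|\ge(2m+1)^{k^2}.$$
Since $N\le2k^k(2m+1)^k$, the theorem follows by letting $m\to\infty$. ∎

**Remark 6.2.** Add to $M$ the $(m+1)$st powers of all variables. This adds $n$ generators and keeps the number of components. It does not change $K^b(M)$ when all $b_i\le m$. So the exponent $k$ is also attained by artinian ideals.

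In contrast, a generic artinian ideal is minimally resolved by a pure $(n-1)$-dimensional simplicial complex with $s$ facets [BPS], and hence satisfies $\beta(M)\le2^ns$. Betti numbers do not decrease under generic deformation [BPS]. So every generic deformation of our artinian examples has at least $2^{-n}(2m+1)^{k^2}$ components, in place of $(km)^k$. ∎

**Example 6.3.** With the notation of Example 1.1, the ideal $P_1(P_2+P_3)$ in six variables has $2(m+1)^2$ generators and $m+m^2$ components. It has at least $(2m+1)^3$ Betti degrees. So its total Betti number has order at least $N^{3/2}$. This proves the second statement of Theorem 1.5. ∎

## 7. Four variables

We prove the first statement of Theorem 1.5. By adding unused variables and applying (3.1), we may assume that $n=4$ and that all Betti degrees have full support. This increases $N$ by at most $4$.

For an essential complex $K$ on $\{1,2,3,4\}$, let $B_K$ be the set of Betti degrees $b$ with $K^b(M)=K$. There are only finitely many such complexes, and each has $h(K)\le16$. It is therefore enough to show that $|B_K|\le2N$.

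**Lemma 7.1.** *Two members of $B_K$ that agree in three coordinates are equal.*

*Proof:* Suppose that $b$ and $b'$ differ only in coordinate $i$, with $b_i<b'_i$. Since $K$ is not a cone, it has a face $F\not\ni i$ such that $F\cup i$ is a non-face. Then $x^{b-F}\in M$ divides $x^{b'-(F\cup i)}\notin M$, a contradiction. ∎

*Proof of Theorem 1.5:* Suppose first that some minimal non-face of $K$, or the complement of some facet, has at least three elements. By Lemmas 2.1 and 7.1, each $b\in B_K$ is then determined by one component or one generator. So $|B_K|\le N$.

Now assume that all these sets have at most two elements. If $\{i\}$ were a non-face, then $i$ would lie in the complement of every facet. Regarded as a complex on the other three elements, $K$ would have facet complements of size at most $1$ and minimal non-faces of size at most $2$. The inequality in the proof of Lemma 2.4, with $u=v=1$, would give $3\le2$.

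Hence the minimal non-faces are the edges of a graph on four vertices. This graph has no isolated vertex, since $K$ is not a cone. It has no vertex of degree three, since every facet has at least two elements. If it is a path, then $K$ is also a path, which is not essential. So the graph is a $4$-cycle or a perfect matching.

*Case 1: the minimal non-faces are $13,14,23,24$, and the facets are $12,34$.* For each $b\in B_K$, use Lemma 2.1 to choose a generator $g$ and components $c,d$ with
$$F_g=\{3,4\},\qquad T_c=\{1,3\},\qquad T_d=\{2,3\}.$$
We claim that $b\mapsto c$ is injective on the set of those $b$ for which $c_4\le d_4$.

Suppose that $b\ne b'$ in this set have the same $c$. Then $b_1=b_1'$ and $b_3=b_3'$. By Lemma 7.1 we may assume $b_2'<b_2$. Compare the generator $g'$ chosen for $b'$ with the component $d$ chosen for $b$:
$$g_1'=b_1<d_1,\qquad g_2'=b_2'<b_2=d_2,\qquad g_3'<b_3=d_3,\qquad g_4'<b_4'<c_4\le d_4.$$
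So $g'\prec d$, which is impossible. This proves the claim.

After exchanging the indices $1$ and $2$, the same argument shows that $b\mapsto d$ is injective on the remaining degrees. Hence $|B_K|\le2s$.

*Case 2: the minimal non-faces are $12,34$, and the facets are $13,14,23,24$.* For each $b\in B_K$ choose a component $c$ and generators $g,f$ with
$$T_c=\{1,2\},\qquad F_g=\{2,4\},\qquad F_f=\{1,4\}.$$
Consider the degrees for which $f_4\le g_4$, and suppose that two of them, $b\ne b'$, have the same $g$. Again $b_1=b_1'$ and $b_3=b'_3$, and we may assume $b_2<b_2'$. Compare the generator $f$ chosen for $b$ with the component $c'$ chosen for $b'$:
$$f_1<b_1=c_1',\qquad f_2=b_2<b_2'=c_2',\qquad f_3=b_3<c_3',\qquad f_4\le g_4<b_4'<c_4'.$$
So $f\prec c'$, which is impossible. By the symmetry between $1$ and $2$ we get $|B_K|\le2r$. ∎
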